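# Efficient, anonymous, and consistent bargaining solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Which bargaining solutions are efficient, anonymous, and consistent? The known answers, due to Lensberg, assume continuity, scale invariance, or individual monotonicity as well. We answer the question with no further axiom. The three properties imply Nash's independence of irrelevant alternatives. They characterize the solutions generated by a positive, decreasing marginal weight on utility, where one weight may be infinitely larger than another. Every such solution maximizes an additively separable welfare function with values in an ordered group. We also characterize the isoelastic and leximin solutions, and extend the main theorem to populations with several types of agents.

## 1. Introduction

An arbitrator settling a dispute, a government dividing a budget, and a network assigning bandwidth must each select one utility vector from a feasible set. A bargaining solution makes this selection for every group of agents and every convex feasible set (Nash, 1950).

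Table 1 gives an example. A budget of 18 is spent on three agents. A unit of utility costs 1 for each of the first two agents and 4 for the third. Five solutions make five different recommendations. What do they have in common, and which other solutions share it?

**Table 1.** Five solutions on the feasible set $x_1+x_2+4x_3\le 18$

| Solution | $x_1$ | $x_2$ | $x_3$ |
|---|---|---|---|
| Utilitarian, ties broken by the least sum of squares | 9 | 9 | 0 |
| Nash | 6 | 6 | 1.5 |
| Leximin below a poverty line of 2, Nash above it | 5 | 5 | 2 |
| Isoelastic with parameter 2 | 4.5 | 4.5 | 2.25 |
| Leximin | 3 | 3 | 3 |

All five are *efficient*: nobody can gain unless somebody loses. They are *anonymous*: names play no role. They are also *consistent*: if some agents are held at their assigned utilities and the others bargain over what remains feasible, the outcome is unchanged. Each of the classical characterizations based on these principles uses a further axiom, and each such axiom excludes some row of Table 1.

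Our first main result is that the three principles imply Nash's independence of irrelevant alternatives, also called *contraction independence*: discarding alternatives that were not chosen never changes the choice (Theorem 1). Hence whoever objects to this much debated axiom must also give up efficiency, anonymity, or consistency.

Our second main result identifies all solutions with the three properties (Theorem 2). Attach to each utility level $t$ a positive weight $g(t)$, strictly decreasing in $t$. Weights lie in an ordered vector space, so that one level may have absolute priority over another. Every problem then has exactly one point $x$ such that moving to $x$ from any other feasible point $y$ is a net gain at the weights of $y$. The resulting *marginal-weight solutions* are exactly the efficient, anonymous, and consistent solutions.

It follows that such a solution never chooses a Lorenz dominated point, although none of the axioms mentions inequality (Corollary 1). It also maximizes an additively separable welfare function, so its revealed preference has no cycles (Corollary 2). If it is homogeneous and always gives everybody a positive utility, it is isoelastic or leximin (Corollary 3).

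Our third main result allows agents to be of different types and requires anonymity only within each type. The characterization persists, with one weight function per type (Theorem 3). Table 2 collects the results.

**Table 2.** Properties of the families

| | Marginal-weight (Th. 2) | Isoelastic and leximin (Cor. 3) | Type-dependent weights (Th. 3) |
|---|---|---|---|
| Efficiency | all\* | all\* | all\* |
| Anonymity | all\* | all\* | some |
| Anonymity within types | all | all | all\* |
| Consistency | all\* | all\* | all\* |
| Contraction independence | all | all | all |
| Homogeneity | some | all\* | some |
| Positivity | some | all\* | some |

*Note:* the starred properties in a column characterize that family.

### 1.1. Literature overview

Nash (1950) characterized his solution by efficiency, symmetry, scale invariance, and contraction independence. Objections to the last axiom led to other solutions, notably that of Kalai and Smorodinsky (1975). Peters and Wakker (1991) showed that efficiency and contraction independence do not in general exclude cycles of revealed preference.

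Consistency entered bargaining theory with Harsanyi (1959). The closest work to ours consists of three theorems of Lensberg, all presented in Thomson and Lensberg (1989).

1. Efficiency, anonymity, consistency, and scale invariance characterize the Nash solution (Lensberg, 1988).
2. With individual monotonicity in place of scale invariance, they characterize the leximin solution.
3. An efficient, continuous, and consistent solution maximizes an additively separable welfare function (Lensberg, 1987). This theorem needs no anonymity and only two-agent consistency, so ours does not contain it. Its continuity assumption excludes leximin and every refinement of utilitarianism.

Lensberg and Thomson (1988) studied the Nash solution without efficiency, and Thomson (2020) studied it for a bounded population. For claims problems, Young (1987) described all symmetric and consistent rules, again under continuity. We know of no earlier description of the bargaining solutions satisfying efficiency, anonymity, and consistency alone, and of no proof that they are contraction independent.

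Several of our tools are borrowed. Embedding a problem in a larger one with a cyclic symmetry is the method of Lensberg (1988), and of Sobolev (1975) for coalitional games. The first step of our Lemma 1 is a version of Lensberg's argument. The inequality that defines our solutions is a variational inequality in the form of Minty (1962). Ordered vector spaces were analyzed by Hausner and Wendel (1952), and Pivato (2013) used ordered groups to dispense with continuity in voting. Corollary 1 strengthens the Suppes–Sen property that Mariotti (1999) applied to bargaining. The main new steps are the construction in Lemma 2 and the existence proof in Lemma 4.

Section 2 sets out the model and treats anonymous solutions. Section 3 introduces types, and Section 4 lists some remaining questions. An Appendix gives the proofs.

## 2. Consistent bargaining solutions

### 2.1. Model

There is a countably infinite set $U$ of potential agents. Let $N\subset U$ be finite and nonempty. A *problem* for $N$ is a compact convex set $S\subset\mathbb R^N_+$ that contains a strictly positive vector and is *comprehensive*: if $x\in S$ and $0\le y\le x$, then $y\in S$. The origin represents disagreement. A *solution* $\varphi$ selects a point $\varphi(S)\in S$ from every problem.

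For $X\subset\mathbb R^N_+$, let $\operatorname{cch}X$ be the set of nonnegative vectors lying weakly below some point of the convex hull of $X$. For $x\in S$ and nonempty $M\subseteq N$, the *section* of $S$ for $M$ at $x$ is
$$S_M(x)=\{y\in\mathbb R^M_+ : (y,x_{N\setminus M})\in S\}.$$
A bijection $\pi:N\to N'$ acts on vectors by $(\pi x)_{\pi(i)}=x_i$.

**Axiom: efficiency.** If $y\in S$ and $y\ge\varphi(S)$, then $y=\varphi(S)$.

**Axiom: anonymity.** For every problem $S$ for $N$ and every bijection $\pi:N\to N'$, we have $\varphi(\pi S)=\pi\varphi(S)$.

**Axiom: consistency.** If $x=\varphi(S)$ and $S_M(x)$ is a problem, then $\varphi(S_M(x))=x_M$.

Lensberg calls the last property multilateral stability. The following standard solutions satisfy all three axioms.

**Isoelastic solutions.** For $\eta\in(0,\infty)$, choose the maximizer of $\sum_i f_\eta(x_i)$, where $f_\eta(t)=t^{1-\eta}/(1-\eta)$ for $\eta\ne1$ and $f_1(t)=\log t$. Here $f_\eta(0)=-\infty$ if $\eta\ge1$. The case $\eta=1$ is the Nash solution.

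**Leximin solution.** Maximize the lowest utility, then the second lowest, and so on.

### 2.2. Contraction independence

The next property compares two problems for the same agents.

**Axiom: contraction independence.** If $S\subseteq S'$ and $\varphi(S')\in S$, then $\varphi(S)=\varphi(S')$.

We derive it from two lemmas. The first says that two agents with equal utilities stay there when the only alternative is a one-way transfer.

**Lemma 1.** *Let $\varphi$ be efficient, anonymous, and consistent. If $a,b\ge0$ are distinct and $c=(a+b)/2$, then $\varphi(\operatorname{cch}\{(c,c),(a,b)\})=(c,c)$.*

The second says that no other feasible point can be reached from the chosen one by exchanging utilities within disjoint pairs of agents.

**Lemma 2.** *Let $\varphi$ be efficient, anonymous, and consistent, let $w=\varphi(S)$, and let $\sigma$ be a permutation of the agents such that $\sigma^2$ is the identity. If $\sigma w\in S$, then $\sigma w=w$.*

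The proof links many copies of $S$ by extra alternatives. Each extra alternative requires a transfer within some auxiliary pairs of agents. By Lemma 1 these transfers are not made, so every copy faces exactly $S$ and receives $w$. However, a group drawn from several copies and from the auxiliary agents then faces a symmetric problem and receives an asymmetric outcome.

**Theorem 1.** *Every efficient, anonymous, and consistent solution satisfies contraction independence.*

Combined with Nash's theorem, this gives Lensberg's characterization of the Nash solution. It also yields invariance under certain expansions.

**Lemma 3.** *Let $\varphi$ be efficient, anonymous, and consistent. Let $S\subseteq S'$ be problems and let $x=\varphi(S)$. If $x+\frac1k(S'-x)\subseteq S$ for some positive integer $k$, then $\varphi(S')=x$.*

### 2.3. Joint characterization

An *ordered vector space* is a real vector space $V$ with a total order that is preserved by translations and by multiplication by positive reals. Examples are $\mathbb R$, and $\mathbb R^2$ with the lexicographic order. A *weight function* is a strictly decreasing map $g:\mathbb R_+\to V$ with strictly positive values. No regularity is assumed.

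**Lemma 4.** *Let $S$ be a problem for $N$, and let $g_i$, $i\in N$, be weight functions into the same ordered vector space. Exactly one $x\in S$ satisfies*
$$\sum_{i\in N}(x_i-y_i)\,g_i(y_i)\ \ge\ 0\qquad\text{for all }y\in S.\tag{1}$$
*For this $x$, the inequality is strict whenever $y\ne x$.*

**Marginal-weight solutions.** Given a weight function $g$, the solution $\varphi^g$ selects the point satisfying (1) with $g_i=g$ for every $i$.

A positive, strictly decreasing function on $(0,\infty)$ can always be extended to $0$. To do so, pass to $\mathbb R\times V$ with the lexicographic order, identify $V$ with $\{0\}\times V$, and put $g(0)=(1,0)$.

**Example 1.** The weight $g(t)=t^{-\eta}$ gives the isoelastic solution with parameter $\eta$. The weight $g(t)=(1,-t)$ in lexicographic $\mathbb R^2$ maximizes the sum of utilities and breaks ties by the least sum of squares. △

**Example 2.** Let $V$ have a basis $(e_t)_{t\ge0}$, and call a vector positive if its nonzero coefficient of lowest index is positive. The weight $g(t)=e_t$ gives the leximin solution.

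Real weights cannot do this. Given $0<s<t$ and $r>0$, leximin chooses the second generator of $\operatorname{cch}\{(s,t),(s+\varepsilon,t-r\varepsilon)\}$ for small $\varepsilon>0$. This forces $g(s)>rg(t)$ for every $r$.

For a poverty line $p>0$, take $g(t)=e_t$ for $t<p$ and $g(t)=e_p/t$ for $t\ge p$. This solution applies leximin to the numbers $\min\{x_i,p\}$ and breaks ties by the Nash product. △

**Theorem 2.** *A solution is efficient, anonymous, and consistent if and only if it is a marginal-weight solution.*

The first consequence concerns inequality.

**Corollary 1.** *Let $\varphi$ be efficient, anonymous, and consistent, and let $y\in S$. If, for every $k$, the $k$ lowest utilities in $y$ sum to at least as much as the $k$ lowest in $\varphi(S)$, then $y=\varphi(S)$.*

The second is the counterpart, without continuity, of the theorem of Lensberg (1987).

**Corollary 2.** *A solution $\varphi$ is efficient, anonymous, and consistent if and only if there are a totally ordered abelian group $A$ and a strictly increasing $f:\mathbb R_+\to A$ such that $\varphi(S)$ is the unique maximizer of $\sum_i f(x_i)$ on every problem $S$.*

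### 2.4. Adding homogeneity and positivity

We next ask that the common unit of utility be irrelevant and that every agent gain from the agreement.

**Axiom: homogeneity.** For every problem $S$ and every $\lambda>0$, we have $\varphi(\lambda S)=\lambda\varphi(S)$.

**Axiom: positivity.** For every problem $S$, all coordinates of $\varphi(S)$ are positive.

**Corollary 3.** *A solution satisfies efficiency, anonymity, consistency, homogeneity, and positivity if and only if it is isoelastic or leximin.*

In bandwidth allocation, these solutions are known as $\alpha$-fairness and max-min fairness (Mo and Walrand, 2000).

## 3. Weakening anonymity

Agents may differ in needs or bargaining power in ways that the feasible set does not record. Partition $U$ into *types*.

**Axiom: anonymity within types.** We have $\varphi(\pi S)=\pi\varphi(S)$ whenever $\pi$ sends every agent to an agent of the same type.

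**Type-dependent marginal-weight solutions.** Each type has a weight function, and all of them take values in one ordered vector space. The solution selects the point satisfying (1), where $g_i$ is the weight function of the type of $i$.

For instance, $g_i(t)=\omega_i/t$ gives the Nash solution with bargaining powers $\omega_i>0$ that depend on the type.

**Theorem 3.** *Suppose that every type has infinitely many potential agents. A solution is efficient, anonymous within types, and consistent if and only if it is a type-dependent marginal-weight solution. In particular, it then satisfies contraction independence.*

The assumption on types cannot be dropped.

**Example 3.** Let agents 1 and 2 form one type and all other agents another. Given a problem for $N$, first apply leximin to its projection on $N\setminus\{1,2\}$. Then consider the remaining section for $N\cap\{1,2\}$. If it is a two-agent problem, apply the Kalai–Smorodinsky solution, which selects the efficient point proportional to the two maximal utilities. Otherwise, select its unique efficient point.

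This solution is efficient and anonymous within types. It is consistent, since fixing some agents at their utilities changes the result of neither stage. It selects $(1,1)$ from $\{x_1+x_2\le2\}$, but selects $(4/3,2/3)$ when the constraint $x_2\le1$ is added. So it violates contraction independence. △

## 4. Concluding remarks

Efficiency, anonymity, and consistency leave an arbitrator a single decision, namely how to weigh marginal gains at different utility levels. Any positive and strictly decreasing schedule is admissible, and every admissible solution comes from one. Contraction independence, aversion to inequality, and collective rationality all follow.

Our proofs use arbitrarily large populations and sections with more than two agents. We do not determine what remains true for a bounded population or under two-agent consistency. Nor do we describe the anonymous and consistent solutions that are not efficient.

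## Appendix

For an efficient, anonymous, and consistent solution, we use three facts without comment.

- By efficiency, $\varphi(\operatorname{cch}X)$ lies in the convex hull of $X$.
- By anonymity, a permutation that preserves a problem also preserves its outcome.
- By consistency, $\varphi(S\times S')=(\varphi(S),\varphi(S'))$ for problems with disjoint sets of agents.

Since $U$ is infinite, disjoint copies of a problem are always available.

**Lemma 1.** *If $a,b\ge0$ are distinct and $c=(a+b)/2$, then $\varphi(\operatorname{cch}\{(c,c),(a,b)\})=(c,c)$.*

*Proof.* For a vector $y$, write $u_j=y_j-c$.

**Step 1.** For any $c,\alpha,\beta>0$, the outcome of
$$B=\{y\in\mathbb R^2_+ : u_1+u_2\le0,\ u_1\le\alpha,\ u_2\le\beta\}$$
is $(c,c)$.

By anonymity, assume $\alpha\ge\beta$. Take an integer $m\ge\max\{2,\alpha/\beta\}$ and agents $1,\dots,m+1$, indexed modulo $m+1$. Put $\kappa_1=0$ and $\kappa_j=(m+2-j)/m$ for $2\le j\le m+1$. Then $\kappa_j\ge0$ and $-1\le\kappa_j-\kappa_{j+1}\le1/m$ for all $j$. Let $T$ consist of the $y\ge0$ such that
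$$\sum_ju_j\le0,\qquad u_j\le\alpha\ \text{ for all }j,\qquad\sum_j\kappa_{j+h}u_j\le\beta\ \text{ for all }h.$$
This problem is invariant under cyclic shifts, so $\varphi(T)=(c,\dots,c)$.

Its section for $\{1,2\}$ is contained in $B$, because the constraint with $h=0$ becomes $u_2\le\beta$. Conversely, every point of $B$ has $(u_1,u_2)\le(s,-s)$ for some $s\in[-\beta,\alpha]$. Hence
$$\kappa_{1+h}u_1+\kappa_{2+h}u_2\le(\kappa_{1+h}-\kappa_{2+h})s\le\max\{\alpha/m,\beta\}=\beta.$$
The section therefore equals $B$, and consistency proves the step.

**Step 2.** By anonymity, assume $a>b$. Put $r=a-c\in(0,c]$ and
$$T=\{y\in\mathbb R^3_+ : u_1+u_2+u_3\le0,\ \ u_2+u_3\le0,\ \ u_1\le r,\ \ u_2\le r,\ \ u_3\le0\}.$$
From now on, $u$ refers to $\varphi(T)$. If $u_1+u_2+u_3<0$, efficiency gives $u_1=r$, and then agent 2 or agent 3 can be made better off. So the sum is zero and $0\le u_1\le r$. Write $q=-u_3\ge0$.

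If $u_1>0$, Step 1 applies to the section for $\{2,3\}$ and gives $q=u_1/2$. If $u_1=0$, then $q=u_2$. In both cases $q\le r$.

Suppose that $q>0$. The section for $\{1,2\}$ has total $2c+q$ and individual bounds $c+r$ and $c+q$, both above $c+q/2$. Step 1 gives $u_1=q/2>0$. Then $q=u_1/2=q/4$, a contradiction.

Thus $q=0$, and so $u=0$. The section for $\{1,2\}$ at $(c,c,c)$ is $\operatorname{cch}\{(c,c),(a,b)\}$, and consistency completes the proof. ∎

**Lemma 2.** *If $w=\varphi(S)$, $\sigma^2$ is the identity, and $\sigma w\in S$, then $\sigma w=w$.*

*Proof.* Let $N=\{1,\dots,n\}$ and suppose that $\sigma w\ne w$. The set $I=\{i:w_i\ne w_{\sigma(i)}\}$ is a nonempty union of disjoint pairs $P=\{i,\sigma(i)\}$. Put $\mu=(w+\sigma w)/2\in S$. Then $\mu$ agrees with $w$ outside $I$, and it is constant and positive on each pair. Let $k=n+1\ge3$.

**Step 1: a larger problem.** For each $h\in\mathbb Z/k\mathbb Z$, take a *block* of agents $(i,h)$, $i\in N$, and an *auxiliary group* of agents $[i,h]$, $i\in I$.

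An array $t=(t^h_P)$ with entries in $[0,1]$ defines a utility vector $Y(t)$ for the auxiliary agents. In it, agent $[i,h]$ with $i\in P$ receives
$$\mu_i+t^h_P(w_i-\mu_i).$$
The total utility of each auxiliary pair does not depend on $t$. Hence, if $Y(t')\ge Y(t)$ on a pair, the corresponding entries of $t'$ and $t$ are equal. Define the compact convex sets
$$\Gamma=\Big\{t : t^h_P\le\sum_{h'\ne h}t^{h'}_P\ \text{ for all }h,P\Big\},\qquad K=S^k\times Y(\Gamma).$$

Let $M_h=\{(i,h+i):i\in I\}$. This set has at most one agent in each block. Define a vector $p^h$ as follows.

- Each block agent $(i,h')$ receives $\mu_i$ if it belongs to $M_h$, and $w_i$ otherwise.
- Auxiliary group $h$ receives $w_I$, and every other auxiliary group receives $\mu_I$.

Let $C$ be the convex hull of $K$ and all the $p^h$, and let $T=\operatorname{cch}C$. Then $T$ is a problem, and it is invariant under the shift $h\mapsto h+1$. Every point of $C$ is a convex combination
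$$\lambda\,(s,Y(\gamma))+\sum_h\lambda_hp^h,\qquad s\in S^k,\ \gamma\in\Gamma.\tag{2}$$
Its auxiliary part is $Y(t)$ with $t^h_P=\lambda\gamma^h_P+\lambda_h$. The average of its $k$ block vectors lies in $S$. Indeed, this holds on $K$, and for $p^h$ the average is $w+(\mu-w)/k$.

The outcome $\varphi(T)$ lies in $C$ and is shift invariant. So all blocks receive one vector $z\in S$, and the auxiliary part is $Y(t)$ with $t^h_P=\tau_P$ independent of $h$.

**Step 2: every $\tau_P$ is zero.** Fix $P$, and consider the section at $\varphi(T)$ for the two agents $[i,0]$, $i\in P$. It equals
$$\operatorname{cch}\{\mu_P+\theta(w_P-\mu_P):\theta\in\Theta\},$$
where $\Theta$ is the set of values of the parameter $t^0_P$ among the points of $C$ that are weakly above $\varphi(T)$ outside this pair. The set $\Theta$ is a compact subinterval of $[0,1]$ containing $\tau_P$.

It also contains $0$. Since $k\ge3$, changing the single entry $t^0_P$ from $\tau_P$ to $0$ gives an array in $\Gamma$, and $(z,\dots,z)\in S^k$.

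If $\tau_P>0$, Lemma 1 therefore applies, and the outcome of the section is $\mu_P$. This contradicts consistency.

**Step 3: $z=w$.** Suppose that a point (2) is weakly above $\varphi(T)$ on all auxiliary agents. Its array is then zero, so all $\lambda_h$ vanish and the point lies in $K$. Hence the section for a single block is contained in $S$. It contains $S$ because $z\in S$. Consistency gives $z=w$.

**Step 4: a symmetric section.** Let $M$ consist of $M_0$ and auxiliary group $0$. Write vectors for $M$ as elements of $\mathbb R^I\times\mathbb R^I$. The points $\varphi(T)$ and $p^0$ agree outside $M$. On $M$, they equal $(w_I,\mu_I)$ and $(\mu_I,w_I)$ respectively. We claim that
$$T_M(\varphi(T))=\operatorname{cch}\{(w_I,\mu_I),(\mu_I,w_I)\}.\tag{3}$$

The inclusion $\supseteq$ is clear. For the other inclusion, let a point (2) be weakly above $\varphi(T)$ outside $M$. Its array vanishes for all $h\ne0$, so $\lambda_h=0$ for $h\ne0$.

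Suppose that $\lambda>0$. Then $\gamma^h_P=0$ for $h\ne0$, and the definition of $\Gamma$ gives $\gamma=0$. Moreover, each block vector of $s$ is weakly above $w$, except possibly for its one member of $M_0$. Since $w$ is efficient in $S$, that member receives no more than in $w$.

Whether or not $\lambda>0$, the restriction of the point to $M$ is thus at most $\lambda(w_I,\mu_I)+\lambda_0(\mu_I,w_I)$. This proves (3).

The set (3) is a problem, since the midpoint of its two generators is strictly positive. It is invariant under exchanging the two copies of $I$, so its outcome is too. By consistency, that outcome is $(w_I,\mu_I)$. This contradicts $w_I\ne\mu_I$. ∎

**Theorem 1.** *Every efficient, anonymous, and consistent solution satisfies contraction independence.*

*Proof.* Let $S\subseteq S'$, $x=\varphi(S')\in S$, and $y=\varphi(S)$. The product of $S'$ and a disjoint copy of $S$ has outcome $(x,y)$ and contains $(y,x)$. Lemma 2 gives $x=y$. ∎

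**Lemma 3.** *If $S\subseteq S'$, $x=\varphi(S)$, and $x+\frac1k(S'-x)\subseteq S$, then $\varphi(S')=x$.*

*Proof.* On $k$ copies of the agents, consider the problem
$$T=\Big\{(y^1,\dots,y^k)\in(S')^k:\ \frac1k\sum_hy^h\in S\Big\}.$$
By symmetry, $\varphi(T)=(z,\dots,z)$ for some $z\in S$. The section for one copy is
$$Z=\{y\in S':z+(y-z)/k\in S\},$$
and consistency gives $\varphi(Z)=z$. Since $z\in S\subseteq Z$, Theorem 1 gives $z=x$. The hypothesis now says that $Z=S'$. ∎

In the remaining proofs, write $G(z,d)=\sum_id_i\,g_i(z_i)$. Condition (1) reads $G(y,x-y)\ge0$ for all $y\in S$.

**Lemma 4.** *Exactly one $x\in S$ satisfies (1), and the inequality is strict for $y\ne x$.*

*Proof.* **Step 1: strictness and uniqueness.** Let $x$ satisfy (1), let $y\in S\setminus\{x\}$, and let $m$ be their midpoint. The weights are strictly decreasing, so
$$G(y,x-y)>G(m,x-y)=2G(m,x-m)\ge0.$$
If $y$ also satisfied (1), then $G(m,x-m)$ and $G(m,y-m)$ would both be positive. But they sum to zero.

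**Step 2: a stronger claim.** For $J\subseteq N$ and a linear map $\ell:\mathbb R^N\to V$, put
$$H(z,d)=\ell(d)+\sum_{i\in J}d_i\,g_i(z_i).$$
Call $d$ *ascending at $z$* if $H(z,d)>0$, or if $H(z,d)=0$, $d\neq 0$, and the first nonzero coordinate of $d$ is positive. For fixed $z$, the ascending vectors form a convex cone. It excludes $0$ and contains exactly one of $d$ and $-d$ for every $d\ne0$.

Say that $y$ *beats* $x$ if $y-x$ is ascending at $y$. We claim that every nonempty compact convex $C\subset\mathbb R^N_+$ has an *unbeaten* point, that is, one beaten by no point of $C$. The case $J=N$, $\ell=0$, $C=S$ gives existence in the lemma.

We need two observations.

(a) *If $y$ beats $x$, then $y-x$ is ascending at every $z\in\mathbb R^N_+$ sufficiently close to $x$.* For such $z$, we have $z_i<y_i$ when $x_i<y_i$, and $z_i>y_i$ when $x_i>y_i$. Hence $H(z,y-x)\ge H(y,y-x)$.

(b) *If $q$ is unbeaten in $C$ and $x\in C\setminus\{q\}$, then their midpoint $m$ beats $x$.* Indeed, $m-q$ is not ascending at $m$, so its negative $m-x$ is.

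We prove the claim by induction on $|J|$, for all $\ell$ and $C$ at once.

**Step 3: the case $J=\emptyset$.** Here the ascending cone does not depend on $z$, and we use induction on the dimension of $C$. A single point is unbeaten. Otherwise, let $E$ be the linear span of $C-C$.

The ascending vectors in $E$ form a nonempty convex set that excludes $0$. By separation, some real linear functional is nonzero on $E$ and nonnegative on this set. Its maximizers on $C$ form a compact convex set of lower dimension, and no other point of $C$ beats any of them. An unbeaten point of this smaller set is therefore unbeaten in $C$.

**Step 4: the induction step.** Fix $j\in J$, and let $[a,b]$ be the range of the $j$th coordinate on $C$. For $s\in[a,b]$, obtain $H^s$ from $H$ by replacing $g_j(z_j)$ with the constant $g_j(s)$. This term can be absorbed into $\ell$. So, by induction, there is a point $q(s)\in C$ that is unbeaten for $H^s$.

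The coordinate $q_j(s)$ is nonincreasing in $s$. Suppose instead that $s<s'$ and $q_j(s)<q_j(s')$. Let $m$ be the midpoint of $q(s)$ and $q(s')$, and let $d=m-q(s)$. By (b), $H^{s'}(m,d)\ge0$. Since $d_j>0$, we get $H^s(m,d)>0$. Then $m$ beats $q(s)$ for $H^s$, which is impossible.

Put $s^*=\sup\{s\in[a,b]:q_j(s)\ge s\}$; the set contains $a$. By monotonicity,
$$q_j(s)\ge s^*\ \text{ if }s<s^*,\qquad q_j(s)\le s^*\ \text{ if }s>s^*.\tag{4}$$
Let $C^*=\{y\in C:y_j=s^*\}$. On $C^*$, the maps $H$ and $H^s$ define the same beating relation for every $s$. By induction, some $x$ is unbeaten in $C^*$.

Suppose that $y\in C$ beats $x$ for $H$, and put $s=y_j$. Then $s\ne s^*$. Since $H(y,\cdot)=H^s(y,\cdot)$, the point $y$ also beats $x$ for $H^s$. In particular, $x\ne q(s)$. By (b), the midpoint $m$ of $x$ and $q(s)$ beats $x$ for $H^s$ as well.

By (4), some convex combination $y'$ of $y$ and $m$ lies in $C^*$. By (a) and convexity of the cones, $y'-x$ is ascending for $H^s$ at all points near $x$. Thus $x+\varepsilon(y'-x)\in C^*$ beats $x$ for small $\varepsilon>0$, a contradiction. So $x$ is unbeaten in $C$. ∎

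**Theorem 2.** *A solution is efficient, anonymous, and consistent if and only if it is a marginal-weight solution.*

*Proof.* Let $x=\varphi^g(S)$. If $y\ge x$ and $y\ne x$, then $G(y,x-y)<0$, so $y\notin S$. This is efficiency. Condition (1) is preserved by relabelling agents and by passing to a section at $x$. Anonymity and consistency therefore follow from uniqueness in Lemma 4.

Conversely, let $\varphi$ satisfy the three axioms.

**Step 1.** Suppose that $x_i\ne y_i$ for all $i$ and that $\varphi(\operatorname{cch}\{x,y\})=x$. Put $x^\theta=y+\theta(x-y)$. Then $\varphi(\operatorname{cch}\{x^\theta,y\})=x^\theta$ for every $\theta\in(0,1]$.

To see this, let $S=\operatorname{cch}\{x^\theta,y\}$ and $S'=\operatorname{cch}\{x,y\}$. Both are problems, since $x^{\theta/2}$ is strictly positive. We have $\varphi(S)=x^s$ for some $s\in[0,\theta]$.

If $s<\theta$, choose $k$ such that $s+(1-s)/k\le\theta$. The map $v\mapsto x^s+(v-x^s)/k$ sends the segment $[y,x]$ into $[y,x^\theta]$. It preserves order and nonnegativity, so it sends $S'$ into $S$. Lemma 3 gives $\varphi(S')=x^s\ne x$, a contradiction.

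**Step 2.** Let $V$ be a real vector space with a basis $(g(t))_{t\ge0}$, as yet unordered. Define $G$ using $g_i=g$, and put
$$D=\{G(y,\varphi(S)-y):S\text{ a problem},\ y\in S,\ y\ne\varphi(S)\}.$$
Then no nonempty combination of elements of $D$ with positive coefficients is zero.

Suppose instead that $\sum_h\lambda_hG(y^h,x^h-y^h)=0$, where $x^h=\varphi(S^h)$ and $y^h\in S^h\setminus\{x^h\}$. After scaling, $0<\lambda_h\le1$.

Pass to the section of $S^h$ at $x^h$ for the agents with $x^h_i\ne y^h_i$. It contains the restrictions of both vectors, whose midpoint is strictly positive, so it is a problem. The value of $G$ is unchanged. By consistency, we may thus assume that $x^h$ and $y^h$ differ in every coordinate.

By Theorem 1, $x^h$ is chosen from $\operatorname{cch}\{x^h,y^h\}$. By Step 1, we may replace $x^h$ with $y^h+\lambda_h(x^h-y^h)$ and assume that $\lambda_h=1$.

Place these problems on disjoint sets of agents, take their product, and apply Theorem 1 again. The concatenated vectors $x$ and $y$ differ in every coordinate and satisfy
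$$\varphi(\operatorname{cch}\{x,y\})=x,\qquad G(y,x-y)=0.$$
Group the agents into classes according to their utility in $y$. The vectors $g(t)$ are linearly independent, so the average of $x$ over each class is the common value of $y$ on that class.

Let $\Pi$ be the group of permutations preserving every class, and let $T=\operatorname{cch}\{\pi x:\pi\in\Pi\}$. The only $\Pi$-invariant point in the convex hull of the vectors $\pi x$ is $y$. Hence $\varphi(T)=y$. Since $\operatorname{cch}\{x,y\}\subseteq T$, Theorem 1 gives $x=y$, a contradiction.

**Step 3.** By Step 2 and Zorn's lemma, $D$ is contained in a maximal subset $Q$ of $V\setminus\{0\}$ that is closed under addition and positive scaling.

If $v\ne0$ and $-v\notin Q$, then no positive combination of elements of $Q\cup\{v\}$ is zero. Maximality gives $v\in Q$. So $Q$ is the set of positive vectors of a total order, and $V$ is an ordered vector space.

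The one-agent problem $[0,t+1]$ with $y=t$ shows that $g(t)>0$. For $0\le a<b$, the outcome of $\operatorname{cch}\{(a,b),(b,a)\}$ is the midpoint of its generators. Taking $y=(a,b)$ shows that $g(a)>g(b)$. Thus $g$ is a weight function.

Finally, $D\subseteq Q$ means that $\varphi(S)$ satisfies (1) in every problem. So $\varphi=\varphi^g$. ∎

**Remark.** *None of the three axioms in Theorem 2 follows from the other two.*

*Proof.* Always selecting the origin violates only efficiency. The solution of Example 3 violates only anonymity. Using the Nash solution for two agents and leximin for all other groups violates only consistency. ∎

**Corollary 1.** *If $y\in S$ and, for every $k$, its $k$ lowest utilities sum to at least as much as those of $\varphi(S)$, then $y=\varphi(S)$.*

*Proof.* Write $\varphi=\varphi^g$, $x=\varphi(S)$, and $d=y-x$. Choose $\varepsilon\in(0,1)$ so small that $z=x+\varepsilon d$ has $z_i<z_j$ whenever $x_i<x_j$. Number the agents so that $z_1\le\dots\le z_n$. Then $x_1\le\dots\le x_n$, and the hypothesis gives $\Delta_k=\sum_{i\le k}d_i\ge0$ for every $k$. Summation by parts yields
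$$G(z,d)=\sum_{k<n}\Delta_k\big(g(z_k)-g(z_{k+1})\big)+\Delta_n\,g(z_n)\ge0.$$
Thus $G(z,x-z)\le0$. Strictness in Lemma 4 gives $z=x$, and so $y=x$. ∎

**Corollary 2.** *A solution is efficient, anonymous, and consistent if and only if it always selects the unique maximizer of $\sum_if(x_i)$, for some strictly increasing $f$ into a totally ordered abelian group.*

*Proof.* A solution of this form is efficient because $f$ is increasing. It is anonymous and consistent because the sum is symmetric and separable and its maximizer is unique.

Conversely, let $A$ be a rational vector space with a basis $(f(t))_{t\ge0}$. Consider all elements $\sum_if(x_i)-\sum_if(y_i)$ with $x=\varphi(S)$ and $y\in S\setminus\{x\}$. Suppose that a nonempty positive rational combination of them is zero. Clear denominators and take the product of the corresponding problems, with repetitions, on disjoint sets of agents. This product contains a rearrangement of its outcome that differs from the outcome, contrary to Corollary 1.

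The maximality argument in Step 3 of Theorem 2, applied over $\mathbb Q$, now orders $A$ so that all these elements are positive. Hence $\varphi(S)$ is always the unique maximizer. One-agent problems show that $f$ is strictly increasing. ∎

**Corollary 3.** *A solution satisfies efficiency, anonymity, consistency, homogeneity, and positivity if and only if it is isoelastic or leximin.*

*Proof.* The isoelastic and leximin solutions satisfy the first four axioms directly. Leximin is positive because every problem contains a strictly positive vector. The isoelastic solutions are positive because, in addition, $f_\eta'(t)\to\infty$ as $t\to0$.

Conversely, let $\varphi=\varphi^g$ satisfy homogeneity and positivity.

**Step 1.** If $s,t,r>0$ and $g(s)>rg(t)$, then $g(\lambda s')>rg(\lambda t')$ whenever $\lambda>0$, $0<s'<s$, and $t'>t$.

Put $x=(s,t)$ and $y=(s-\varepsilon,t+r\varepsilon)$, with $\varepsilon>0$ so small that $y_1>s'$ and $y_2<t'$. Every point $z\ne x$ of the segment $[y,x]$ has $G(x,z-x)<0$. So $x$ is chosen from $\operatorname{cch}\{x,y\}$. By homogeneity, $\lambda x$ is chosen from $\operatorname{cch}\{\lambda x,\lambda y\}$. Condition (1) gives $g(\lambda y_1)\ge rg(\lambda y_2)$, and the step follows because $g$ is strictly decreasing.

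**Step 2.** For $0<s<t$, let $\rho(s,t)=\sup\{r>0:g(s)>rg(t)\}\in[1,\infty]$. Then $\rho(s,t)=(t/s)^\eta$ for some constant $\eta\in[0,\infty]$.

The definition gives $\rho(s,u)=\rho(s,t)\rho(t,u)$ for $s<t<u$. So $L([a,b])=\log\rho(e^a,e^b)$ is nonnegative and additive over adjacent intervals. By Step 1, $L(I)\le L(J)$ whenever the lengths satisfy $|I|<|J|$.

Take any nondegenerate $I$ and $J$. Divide them into $m$ and $n$ equal parts respectively, where $m/n>|I|/|J|$. Each part of $I$ is shorter than each part of $J$, so $L(I)/m\le L(J)/n$. Letting $m/n$ decrease to $|I|/|J|$ gives $L(I)/|I|\le L(J)/|J|$. By symmetry, this ratio is a constant $\eta$.

**Step 3: finite $\eta$.** For all $t>0$ and all real $\varepsilon>0$, Step 2 gives
$$(t^{-\eta}-\varepsilon)g(1)<g(t)<(t^{-\eta}+\varepsilon)g(1).$$
Let $x=\varphi(S)$. Condition (1) then implies $\sum_iz_i^{-\eta}(x_i-z_i)\ge0$ for every strictly positive $z\in S$.

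If $\eta=0$, then $x$ maximizes the sum of utilities. This violates positivity on $\operatorname{cch}\{(2,0),(0,1)\}$.

If $\eta>0$, let $x'$ be the isoelastic outcome, which is strictly positive. The inequality says that $\sum_if_\eta(z_i)$ does not decrease as $z$ moves from $x'$ towards $x$. Since $x'$ is the unique maximizer, $x=x'$.

**Step 4: infinite $\eta$.** Suppose that $x=\varphi(S)$ differs from the leximin outcome $x'$, and let $M=\{i:x_i\ne x_i'\}$. Choose $z$ on the open segment between $x$ and $x'$ such that two coordinates of $z$ are equal only if they are equal along the whole segment.

The agents in $M$ with the lowest value of $z_i$ share one value of $x_i-z_i$. Their weight exceeds every real multiple of the weight of any other agent in $M$. Since $G(z,x-z)>0$, they have $x_i>z_i>x'_i$.

So the lowest utility in $M$ is higher at $z$ than at $x'$, while the two vectors agree outside $M$. This contradicts the definition of $x'$. ∎

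**Theorem 3.** *If every type is infinite, a solution is efficient, anonymous within types, and consistent if and only if it is a type-dependent marginal-weight solution. It then satisfies contraction independence.*

*Proof.* Lemma 4 allows a different weight function for each agent. Hence these solutions are well defined, and they satisfy the axioms as in Theorem 2.

For the converse, we check that each construction above can be carried out with type-preserving relabellings. Enough agents are available because every type is infinite.

- Lemma 1 holds for two agents of the same type: give all added agents that type.
- Lemma 2 holds for a type-preserving $\sigma$: give $(i,h)$ and $[i,h]$ the type of $i$. The two members of each auxiliary pair then have the same type. The cyclic shift and the final exchange both preserve types.
- Theorem 1, Lemma 3, and Step 1 of Theorem 2 follow, since their proofs permute only copies of the same agent.

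In Step 2 of Theorem 2, give $V$ one basis vector for each pair consisting of a type and a utility level. Let $g_i(t)$ be the basis vector for the type of $i$ and the level $t$. Form the classes according to both type and utility in $y$. Then $G(y,x-y)=0$ again says that $y$ is the classwise average of $x$, and every permutation in $\Pi$ preserves types. The same contradiction results.

Step 3 orders $V$ as before. Its one-agent and two-agent problems, taken within a type, show that each $g_i$ is a weight function. Thus $\varphi(S)$ satisfies (1) in every problem. ∎
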